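\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{proof}{\noindent {\em Proof.}}{\hfill $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The causal character of Wang-Yau's hyperbolic quasi-local energy-momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Yau obtained a future-directed quasi-local energy-momentum by embedding the boundary of an initial data set into the hyperbolic space of curvature $-\kappa^2$. Their weight solves a backward parabolic equation, and Shi and Tam conjectured that in the Riemannian case the position vector can replace it. We show that the conjecture fails as soon as the Gaussian curvature of the boundary is less than $5\kappa^2/4$ at one point. This constant is optimal: for a round boundary the conjecture holds if and only if $K\geq 5\kappa^2/4$. For a general boundary we prove it when the principal curvatures of the embedding are at least $4\kappa$, or when the mean curvature obeys an explicit lower bound. The positive results also hold in the space-time case.
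\end{abstract}

\section{Introduction}

Let $(\Omega,g)$ be a compact, connected, orientable three-manifold whose boundary $\Sigma$ is a two-sphere. Write $R$ for the scalar curvature, $K$ for the Gaussian curvature of $\Sigma$, and $H$ for its outward mean curvature. Fix $\kappa>0$ with $K>-\kappa^2$. We consider a Riemannian and a space-time hypothesis:

\begin{itemize}
\item[(R)] $R\geq-6\kappa^2$ and $H>0$. We then put $\cH=H$.
\item[(S)] $\Omega$ carries a symmetric two-tensor $p$ satisfying the dominant energy condition
\[R+(\tr p)^2-|p|^2\geq 2|\dv(p-(\tr p)g)|,\]
and $H>|\tr_\Sigma p|$. We then put $\cH=\sqrt{H^2-(\tr_\Sigma p)^2}$.
\end{itemize}

By Pogorelov's theorem \cite{po}, $\Sigma$ is isometric to the boundary $\Sigma_0$ of a convex domain $\Omega_0$ in the hyperboloid $\h^3_{-\kappa^2}\subset\R^{3,1}$, unique up to isometry. Let $\lambda_1\geq\lambda_2>0$ be the principal curvatures of $\Sigma_0$, let $H_0=\lambda_1+\lambda_2$, and let ${\bf X}=(x_1,x_2,x_3,t)$ be the position vector. We count the zero vector as future-directed non-space-like.

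Extending the work of Shi-Tam \cite{st1} and Liu-Yau \cite{ly}, Wang and Yau \cite{wy} proved:

\begin{thm}
Under (R) or (S), there is a future-directed time-like function ${\bf W}^0:\Sigma\to\R^{3,1}$, determined by $\cH$ and the embedding, for which $\int_\Sigma(H_0-\cH){\bf W}^0$ is future-directed non-space-like.
\end{thm}

The weight ${\bf W}^0$ is found by solving a parabolic equation backward from infinity. Shi and Tam \cite{st2} gave an explicit weight in the Riemannian case:

\begin{thm}\label{shitam}
Assume (R), and place $(0,0,0,1/\kappa)$ in the interior of $\Omega_0$. There is $\alpha>1$, depending on the inner and outer radii of $\Omega_0$ about this point, for which $\int_\Sigma(H_0-H)(x_1,x_2,x_3,\alpha t)$ is future-directed non-space-like.
\end{thm}

They conjectured that one can take $\alpha=1$. This says that the Lorentz covariant vector
\[{\bf m}=\int_\Sigma(H_0-\cH)\,{\bf X}\]
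is future-directed non-space-like under (R). They checked it in some cases where the spatial part of ${\bf m}$ vanishes or is small, such as a round boundary with constant $H$. Kwong \cite{kw} extended Theorem \ref{shitam} to higher dimensions and repeated the question; see also \cite{hu}. Hijazi, Montiel and Raulot \cite{hmr} kept the weight ${\bf X}$ but replaced $H_0-H$ by the larger function $(H_0^2-H^2)/2H$. The recent estimates \cite{ba,fhh,ra} bound the total mean curvature for arbitrary boundary metrics, but do not decide the sign of ${\bf m}$. As far as we know, the conjecture has remained open even for round boundaries.

Our first result is that it is false, and for a large class of surfaces.

\begin{thm}\label{false}
(a) Let $0\leq H_*<\min H_0$. Suppose that at some point of $\Sigma$ either $\lambda_2<\kappa$, or $\lambda_2\geq\kappa$ and
\begin{equation}\label{crit}
\left(\sqrt{\lambda_1-\kappa}+\sqrt{\lambda_2-\kappa}\right)^2<\tfrac23(H_0-H_*).
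\end{equation}
Then $\Sigma$ bounds a ball satisfying (R) with $H>H_*$ for which ${\bf m}$ is space-like. The hypothesis holds with $H_*=0$ if $K<5\kappa^2/4$ at some point. If $\lambda_2<\kappa$ at some point, $H$ can be taken uniformly as close to $H_0$ as we please.

(b) For every $\alpha\geq1$ there is a scalar-flat ball with $H>0$ and $K>-\kappa^2$ for which $\int_\Sigma(H_0-H)(x_1,x_2,x_3,\alpha t)$ is space-like. Here $(0,0,0,1/\kappa)$ is the center of symmetry of $\Omega_0$.
\end{thm}

So the conjecture fails for every surface with a point of non-positive curvature, and for every surface of area greater than $16\pi/5\kappa^2$. The examples in (b) satisfy both (R) and (S), and they show that no universal $\alpha$ exists.

For round boundaries, Theorem \ref{false}(a) is exactly sharp.

\begin{thm}\label{round}
Suppose $K$ is constant, so that $H_0=2\sqrt{K+\kappa^2}$. Assume (R) or (S). If
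\[\cH\geq6\kappa-2H_0,\]
then ${\bf m}$ is future-directed time-like, unless $\cH\equiv H_0$. When $6\kappa-2H_0>0$, no smaller constant will do under (R). In particular, the conjecture of Shi and Tam holds for $\Sigma$ if and only if $K\geq5\kappa^2/4$.
\end{thm}

For a general boundary we prove:

\begin{thm}\label{general}
Assume (R) or (S). Then ${\bf m}$ is future-directed non-space-like if one of the following holds everywhere on $\Sigma$:

(a) $\cH\geq2\kappa+\lambda_1-\lambda_2$;

(b) $\lambda_2\geq4\kappa$.
\end{thm}

Condition (a) can be written $\cH\geq H_0-2(\lambda_2-\kappa)$. Hence the conjecture holds for all $H$ near $H_0$ if $\min\lambda_2>\kappa$, and it fails for some $H$ arbitrarily near $H_0$ if $\min\lambda_2<\kappa$. For non-round surfaces and unrestricted $H>0$, a gap remains between Theorem \ref{false}(a) and Theorem \ref{general}(b). We do not know whether the hypothesis of the former detects every failure.

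The examples in Theorem \ref{false}(a) come from flattening a small cap of $\Sigma_0$ and then restoring the boundary metric. The resulting change of mass has a quadratic and a cubic term. The quadratic term is a second variation of the kind studied in \cite{bm,qy}, and it is positive on round spheres. The cubic term produces the constant $5/4$.

The positive results start from an inequality for spinors on $\Sigma$. It is a variant of those of Hijazi-Montiel \cite{hm} and of \cite{hmr}, and it uses the same boundary value problem as \cite{ba,ra}. The new step is the choice of test spinors. In the round case this choice leads to a sharp cubic inequality in the plane, which we prove by solving a family of obstacle problems. Inequalities of this type, with a constant that degenerates together with the density, occur for Coulomb gradient flows \cite{bv}.

We proceed as follows. In \S2 we derive the boundary inequality, and in \S3 we test it with Killing spinors. The cubic inequality is proved in \S4, and the examples are built in \S5. In \S6 we treat round boundaries and the quasi-spherical extension. The proofs of Theorems \ref{false}, \ref{round} and \ref{general} are completed at the end of \S6.

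\section{Lichnerowicz formula and a boundary inequality}

\subsection{Notation}
By scaling we take $\kappa=1$, except in \S5.2. A \emph{potential} is a function $V=-{\bf X}\cdot\zeta$ on $\h^3$ with $\zeta$ future-directed and null. It is positive, its Hessian is $V$ times the metric, and its gradient has length $V$. The \emph{mass expression} is
\[m(V)=\int_\Sigma(H_0-\cH)V.\]
The vector ${\bf m}$ is future-directed non-space-like (time-like) if and only if $m(V)\geq0$ ($>0$) for every potential.

Let $\Sigma$ bound an oriented three-manifold, with outward normal $\nu$ and shape operator $A=\nabla\nu$. On the restricted spinor bundle $S$ set
\[c(v)=\nu\cdot v\cdot,\qquad\epsilon=\sqrt{-1}\,\nu\cdot,\qquad\omega=c(e_1)c(e_2),\]
where $e_1,e_2$ is an oriented orthonormal frame of $\Sigma$. Then $S$ is the intrinsic spinor bundle of $\Sigma$, with Clifford multiplication $c$ and chirality operator $\epsilon$. Write $\psi_\pm\in S_\pm$ for the components with $\epsilon=\pm1$, and $D=c(e_a)\nabla^\Sigma_{e_a}$. Both $\epsilon$ and $\omega=\pm\sqrt{-1}\,\epsilon$ anticommute with $c(v)$ and $D$. Since $\Sigma$ is a sphere, its spin structure is unique and $\ker D=0$.

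The Killing connection $\wh\nabla_v=\nabla_v+\frac{\sqrt{-1}}2v\cdot$ satisfies
\begin{equation}\label{gauss}
\wh\nabla_v=\nabla^\Sigma_v+\tfrac12c(Av)+\tfrac12c(v)\epsilon,\qquad v\in T\Sigma.
\end{equation}
Let $\wh D=e_i\cdot\wh\nabla_{e_i}$. For a compactly supported spinor on a manifold $M$ with boundary $\Sigma$, the Lichnerowicz formula reads \cite[\S3.1]{wy}
\begin{equation}\label{lich}
\int_M|\wh\nabla\psi|^2+\tfrac14(R+6)|\psi|^2-|\wh D\psi|^2=\int_\Sigma\langle(D-\tfrac12H-\epsilon)\psi,\psi\rangle.
\end{equation}
We put
\[\cB=2D-\cH-2\epsilon.\]

\subsection{The inequality}

\begin{pro}\label{bdry}
Under (R) or (S), every $W^{1,2}$ section $\phi$ of $S_-$ satisfies
\begin{equation}\label{star}
\int_\Sigma\frac{4|D\phi|^2}{\cH+2}\geq\int_\Sigma(\cH-2)|\phi|^2.
\end{equation}
Moreover, let $\Sigma\times[0,\bar r]$ carry a metric with $R=-6$ whose slices have positive mean curvature in the direction of increasing $r$. If the slice $r=0$ is isometric to $\Sigma$ and has mean curvature $\cH$, then (\ref{star}) holds on the slice $r=\bar r$ with its own mean curvature.
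\end{pro}

\begin{proof}
We may take $\phi$ smooth. In case (R) let $M=\Omega$ and $Y=0$. In case (S) we use Jang's equation with zero boundary values. The component of its graph that meets $\Sigma$ is a complete orientable manifold $M$ with boundary isometric to $\Sigma$. It carries a vector field $Y$ with
\[R_M\geq2|Y|^2-2\dv Y,\qquad H_M-\langle Y,\nu\rangle\geq\cH.\]
See \cite{sy}, \cite[Theorems 3.1--3.2]{aem} and \cite{ly}; the statement in this form is in \cite[\S3.1]{ra}.

Add $\frac12\int_M\dv(Y|\psi|^2)$ to (\ref{lich}). In case (S), the terms in the integrand other than $-|\wh D\psi|^2$ add up to at least
\[|\wh\nabla\psi|^2+(\tfrac32+\tfrac12|Y|^2)|\psi|^2-|Y||\psi||\wh\nabla\psi|-\tfrac12|Y||\psi|^2\geq0.\]
So in both cases a compactly supported $\psi$ satisfies
\begin{equation}\label{lich2}
\int_\Sigma\langle\cB\psi,\psi\rangle\geq-2\int_M|\wh D\psi|^2.
\end{equation}

On a compact domain $M'\subset M$ containing a neighborhood of $\Sigma$, prescribing $\psi_-$ on $\partial M'$ is an elliptic boundary condition for $\wh D$ \cite{bb}. If $\wh D\psi=0$, Green's formula gives
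\[3\int_{M'}|\psi|^2=\int_{\partial M'}|\psi_-|^2-|\psi_+|^2.\]
Hence the homogeneous problem has only the zero solution. The same is true of the adjoint problem $\wh D^*\psi=0$, $\psi_+=0$, for which the left side changes sign. We can therefore solve $\wh D\psi=0$ with $\psi_-=\phi$ on $\Sigma$ and $\psi_-=0$ on the rest of $\partial M'$, and then $3\|\psi\|_{L^2}^2\leq\|\phi\|_{L^2}^2$. Exhausting $M$ and using elliptic estimates, we obtain $\psi\in L^2(M)$ with $\wh D\psi=0$ and $\psi_-=\phi$.

Apply (\ref{lich2}) to $\eta_j\psi$, where the cut-off functions $\eta_j$ equal $1$ near $\Sigma$ and $\sup|d\eta_j|\to0$. This gives
\[0\leq\int_\Sigma4\re\langle D\phi,\psi_+\rangle-(\cH+2)|\psi_+|^2-(\cH-2)|\phi|^2.\]
Maximizing the integrand in $\psi_+$ yields (\ref{star}).

For the second statement, attach the collar to $M$ and require spinors to be continuous across $\Sigma$. This transmission condition is local and elliptic \cite{bb}. The terms on $\Sigma$ cancel in Green's formula. They also cancel when (\ref{lich}) for the collar is added to (\ref{lich2}). The argument above then applies unchanged.
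\end{proof}

\section{Killing spinors and the mass expression}

In this section $S$ is regarded as a real bundle with inner product $\re\langle\cdot,\cdot\rangle$. We prove:

\begin{pro}\label{lower}
Let $\Sigma_0\subset\h^3$ be a smooth convex sphere, and let $\cH$ be a smooth function on it satisfying (\ref{star}) and $\cH\geq2+\lambda_1-\lambda_2$. Then $m(V)\geq0$ for every potential $V$.
\end{pro}

\subsection{A subspace of test spinors}
There is a Killing spinor $\psi_0$ on $\h^3$ with $|\psi_0|^2=V$ \cite[\S4.1]{wy}. Along $\Sigma_0$ we have the orthogonal splitting $S=L'\oplus L$, where
\[L'=\operatorname{span}_\R\{\psi_0,\omega\psi_0\},\qquad L=\{c(T)\psi_0:T\in T\Sigma_0\}.\]
From (\ref{gauss}) and by differentiating $|\psi_0|^2$, we find
\begin{equation}\label{kill}
2D\psi_0=(H_0+2\epsilon)\psi_0,\qquad V\epsilon\psi_0=-V_\nu\psi_0+c(\nabla V)\psi_0.
\end{equation}
Here $V_\nu$ is the normal derivative and $\nabla V$ is the gradient along $\Sigma_0$. It follows that for any real function $\vartheta$,
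\[\cB(\vartheta\omega\psi_0)=c(2\nabla\vartheta+4\vartheta\nabla\log V)\omega\psi_0-\vartheta(H_0+\cH-4V_\nu/V)\omega\psi_0.\]
With $\psi_1=V^{-2}\omega\psi_0$ we therefore have
\begin{equation}\label{two}
\cB\psi_0=(H_0-\cH)\psi_0,\qquad\cB\psi_1=-(H_0+\cH-4V_\nu/V)\psi_1.
\end{equation}
The divergence theorem gives $\int_{\Sigma_0}V^{-4}V_\nu=-\int_{\Omega_0}V^{-3}<0$. Thus
\begin{equation}\label{signs}
\int\langle\cB\psi_0,\psi_0\rangle=m(V),\qquad\int\re\langle\cB\psi_0,\psi_1\rangle=0,\qquad\int\langle\cB\psi_1,\psi_1\rangle<0.
\end{equation}

Next let $T$ be a vector field. We have $c(e_a)c(T)c(e_a)=0$ and $c(e_a)c(T)c(Ae_a)=c(H_0T-2AT)$. By (\ref{gauss}), the $L$-component of $2D(c(T)\psi_0)$ is then $c(2AT-H_0T)\psi_0$. Since $|V_\nu|\leq V$, the hypothesis on $\cH$ gives
\begin{equation}\label{onL}
\re\langle\cB c(T)\psi_0,c(T)\psi_0\rangle=V\left[2A(T,T)-(H_0+\cH)|T|^2\right]-2V_\nu|T|^2\leq0.
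\end{equation}

\subsection{Counting eigenvalues}
Consider the operators $2D+Z$, where $Z$ is bounded and symmetric on the real Hilbert space $L^2(S)$. Their eigenvalues, repeated with multiplicity, can be labelled $\cdots\leq\Lambda_0\leq\Lambda_1\leq\cdots$ so that each $\Lambda_k$ is continuous and non-decreasing in $Z$ \cite{ka}. We normalize the labelling by $\Lambda_0(2D)<0<\Lambda_1(2D)$.

\medskip
\noindent{\em Proof of Proposition \ref{lower}.}
We first show that $\Lambda_1(\cB)\geq0$. The operators $2D-2\tau\epsilon$ have square $4D^2+4\tau^2$, so they are invertible. Suppose $0\leq\tau<1$ and $(2D-\tau\cH-2\epsilon)\psi=0$. Then $2D\psi_\mp=(\tau\cH\pm2)\psi_\pm$, whence
\[\int\frac{4|D\psi_-|^2}{\tau\cH+2}=\int(\tau\cH-2)|\psi_-|^2.\]
By (\ref{star}) this forces $\psi_-=0$, and so $\psi=0$. No eigenvalue meets zero along these two paths, and therefore $\Lambda_1(\cB)\geq0$.

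Let $J$ be $1$ on $L'$ and $-1$ on $L$. It commutes with $\omega$ and anticommutes with $c(v)$. So
\[\cB_0=D-JDJ,\qquad\cB_1=\tfrac12(\cB-J\cB J)\]
are both of the form $2D+Z$. The operators on the segment from $2D$ to $\cB_0$ anticommute with $\omega$, and those on the segment from $\cB_0$ to $\cB_1$ anticommute with $J$. All of them have symmetric spectrum. By continuity, the relation $\Lambda_k=-\Lambda_{1-k}$ persists from $2D$ to $\cB_1$.

We claim that $\ker\cB_1$ is the plane $N$ of constant combinations of $\psi_0$ and $\psi_1$. By (\ref{two}), for real functions $a$ and $b$,
\[\cB_1(a\psi_0+b\psi_1)=2c(\nabla a+V^{-2}{*\nabla b})\psi_0,\]
where $*$ is a rotation by a right angle. If this vanishes, then $\int V^2|\nabla a|^2=0$, so $a$ and $b$ are constant. If $c(T)\psi_0$ is in the kernel, it is orthogonal to all these spinors. Then $VT$ is divergence-free and $V^{-1}T$ is closed. On the sphere $T=V\nabla e$ for some function $e$ with $\dv(V^2\nabla e)=0$, so $T=0$. This proves the claim, and it follows that $\Lambda_0(\cB_1)=\Lambda_1(\cB_1)=0$.

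Suppose now that $m(V)<0$. The bounded operator $\cB-\cB_1$ commutes with $J$. It is non-positive on $L^2(L)$ by (\ref{onL}), and negative definite on $N$ by (\ref{signs}). Let $Q$ and $Q'$ be the orthogonal projections onto $N$ and onto its complement in $L^2(L')$. For suitable $C,\delta>0$ we then have
\[\cB\leq\cB_1+CQ'-\delta Q.\]
For $0<\tau\leq1$, the operator $\cB_1+\tau(CQ'-\delta Q)$ equals $-\tau\delta$ on $N$. It has no kernel on $N^\perp$: pairing the equation with $J\psi$ gives $Q'\psi=0$, and then $\cB_1\psi=0$. So $\Lambda_1$ becomes negative as $\tau$ leaves $0$, and it stays negative. Hence $\Lambda_1(\cB)<0$, a contradiction.
\hfill$\Box$

\section{Monotonicity along an obstacle problem}

\subsection{A weighted Bochner inequality}
On $\R^2=\C$ let $\rho=1+|z|^2$, and fix $0<\beta\leq1/2$. Define
\[Pv=\rho^{2-\beta/2}\dv(\rho^\beta\nabla v),\qquad d\mu=\rho^{\beta/2-2}\,dz,\]
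\[E(v)=\int\rho^\beta|\nabla v|^2\,dz,\qquad G(v)=\int\rho^{\beta-1}(Pv)|\nabla v|^2\,dz,\]
where $dz$ is Lebesgue measure. The measure $\mu$ is finite.

Let $\cW$ be the completion of $C_c^\infty$ with respect to $E$. Since $\dv(\rho^{\beta-1}z)\geq2\beta\rho^{\beta-1}$, we have the Hardy inequality $\beta^2\int\rho^{\beta-1}v^2\leq E(v)$. Hence $Pv=s$ has a unique solution in $\cW$ for every bounded $s$, and the comparison principle holds. The solution $q$ of $Pq=-1$ is radial, and a direct integration gives $0<q\leq C\rho^{-\beta}$. Comparison with $q$ and interior $L^p$ estimates on dyadic annuli show that if $v\in\cW$ and $Pv$ is bounded, then $v\in W^{2,p}_{loc}$ for all $p<\infty$ and
\begin{equation}\label{decay}
|v|+\rho^{1/2}|\nabla v|\leq C\rho^{-\beta}\sup|Pv|.
\end{equation}

\begin{lem}\label{boch}
Let $v,w\in\cW$, with $Pv$ and $Pw$ bounded and $w\geq0$. Then
\[G'(v)w:=\int\rho^{\beta-1}\left(Pw\,|\nabla v|^2+2Pv\,\nabla v\cdot\nabla w\right)dz\geq-\int w(Pv)^2d\mu.\]
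\end{lem}

\begin{proof}
By (\ref{decay}), cutting off $w$ at radius $n$ changes the two sides by $o(1)$; the worst error term is $O(n^{-3\beta})$. After mollifying, we may assume that $v$ and $w$ are smooth and that $w$ has compact support.

Use the metric $\tilde g=\rho^{-1-\beta/2}|dz|^2$ and the weight $\sigma=\beta\log\rho$. The operator $\mathcal L=\tilde\Delta+\langle\tilde\nabla\sigma,\tilde\nabla\,\cdot\,\rangle$ equals $\rho^{-1}P$ and is symmetric for $\rho\,d\mu$. Also $G(v)=\int\mathcal Lv\,|\tilde\nabla v|^2\rho\,d\mu$. Integration by parts and Bochner's formula give
\[G'(v)w=2\int w\left[|\tilde\nabla^2v|^2+(\widetilde{\rm Ric}-\tilde\nabla^2\sigma)(\tilde\nabla v,\tilde\nabla v)-(\mathcal Lv)^2\right]\rho\,d\mu.\]
In Euclidean components, with $I$ the identity,
\[\widetilde{\rm Ric}=\frac{2+\beta}{\rho^2}I,\qquad\tilde\nabla^2\sigma=\frac\beta{\rho^2}\left[(2-\beta|z|^2)I+2\beta\,z\otimes z\right].\]
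Put $f=\rho^{\beta/2}\nabla v$. Then $\tilde\Delta v=\mathcal Lv-2\beta\,z\cdot f$, and the curvature term equals $(2-\beta+\beta^2|z|^2)|f|^2-2\beta^2(z\cdot f)^2$. Since $|\tilde\nabla^2v|^2\geq\frac12(\tilde\Delta v)^2$ and $2-\beta\geq2\beta^2$, the bracket is at least
\[-\tfrac12(\mathcal Lv)^2-2\beta\,\mathcal Lv\;z\cdot f+2\beta^2|f|^2\geq-\tfrac12\rho(\mathcal Lv)^2.\]
This is the assertion.
\end{proof}

\subsection{The cubic inequality}
If $Pb\leq h$ with $h>0$, it is obvious that $G(b)\leq hE(b)$. We need a further factor of $1/3$.

\begin{pro}\label{cubic}
Let $b\in\cW$, and suppose $s=Pb$ is bounded and $s\leq h$ for a constant $h>0$. Then $G(b)\leq\frac h3E(b)$.
\end{pro}

\begin{proof}
For $0\leq\tau\leq h$, let $b^\tau$ be the least $v\in\cW$ with $v\geq b$ and $Pv\leq\tau$. This classical obstacle problem has a solution, and
\begin{equation}\label{ls}
\min(s,\tau)\leq Pb^\tau\leq\tau,\qquad Pb^\tau=\tau\ \text{ on }\{b^\tau>b\}.
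\end{equation}
To see this, use the penalization of Lewy and Stampacchia (see \cite{ks}). Solve the monotone equation $Pv=\tau-(\tau-s)_+\chi(n(v-b))$, where $\chi$ decreases from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. Comparison gives $v\geq b$. By (\ref{decay}) and the local estimates, a subsequence converges as $n\to\infty$ to a function satisfying (\ref{ls}). Comparison shows that this limit is the least one.

Let $\delta=h/n$, $\tau_k=k\delta$ and $b_k=b^{\tau_k}$, so that $b_n=b$. Put
\[w_k=b_k-b_{k+1},\qquad m_k=\int w_k\,d\mu\qquad(0\leq k<n).\]
The functions $b_{k+1}+\delta q$ and $\frac12(b_{k-1}+b_{k+1})$ are admissible for $\tau_k$, and $b_k$ is admissible for $\tau_{k+1}$. Minimality therefore gives
\[0\leq w_k\leq\delta q,\qquad w_k\leq w_{k-1}.\]

Where $b_k>b$ we have $Pb_k=\tau_k$, and so $Pw_k\geq-\delta$. Elsewhere $w_k=0$, and $Pw_k=0$ almost everywhere. It follows that
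\begin{equation}\label{small}
E(w_k)\leq\delta m_k\leq C\delta^2,\qquad\sum_k|Pw_k|\leq\sum_k(Pw_k+2\delta)\leq C,
\end{equation}
with $C$ independent of $n$. Expanding $E$ at $b_k$, we get
\[E(b_{k+1})\geq E(b_k)+2\tau_km_k.\]
Expanding $G$ at $b_k$ and using Lemma \ref{boch}, we get
\[G(b_{k+1})\leq G(b_k)+\tau_k^2m_k+e_k,\]
where
\[e_k=\int\rho^{\beta-1}\left(Pb_{k+1}|\nabla w_k|^2+2Pw_k\,\nabla b_k\cdot\nabla w_k\right)dz.\]
By (\ref{decay}) and (\ref{small}), $|e_k|\leq C\delta^2+C\delta\|Pw_k\|_{L^2(\mu)}$ and $\sum_k\|Pw_k\|^2_{L^2(\mu)}\leq C$. Hence $\sum_k|e_k|\leq C\sqrt\delta$.

Since $Pb_0\leq0$, we have $G(b_0)\leq0\leq E(b_0)$. Summing over $k$,
\[G(b)-\frac h3E(b)\leq\sum_{k<n}\left(\tau_k^2-\frac{2h}3\tau_k\right)m_k+C\sqrt\delta.\]
The numbers $m_k$ are non-negative and non-increasing. For $j<n$,
\[\sum_{k\leq j}\left(\tau_k^2-\frac{2h}3\tau_k\right)=\frac{\delta^2}6\,j(j+1)(2j+1-2n)\leq0.\]
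Summation by parts shows that the sum involving $m_k$ is non-positive. Now let $n\to\infty$.
\end{proof}

\section{Deformations with prescribed boundary metric}

\subsection{Flattening a small cap}
Fix a point $o\in\Sigma_0$, and let $x\in\R^2$ be normal coordinates of $\Sigma_0$ at $o$. Let ${\bf N}$ be the outward normal of $\Sigma_0$ in $\h^3$, and take the potential
\[V=-{\bf X}\cdot({\bf X}(o)+{\bf N}(o)).\]
Then $V(o)=1$ and $V_\nu(o)=-1$. For a symmetric $2\times2$ matrix $B$ write $B^*=(\tr B)I-B$. In integrals over $\R^2$, the quantities $A$ and $H_0$ are evaluated at $o$.

\begin{pro}\label{bump}
Let $b\in C_c^\infty(\R^2)$. For small $\varepsilon>0$, the surface $\Sigma$ bounds a ball with $R\geq-6$ whose mean curvature satisfies
\[H=H_0-(\Delta b)(x/\varepsilon)+o(1)\]
uniformly on $\Sigma$, and for which $\int_\Sigma(H_0-H)V=\varepsilon^4\mathcal F(b)+O(\varepsilon^5)$. Here
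\[\mathcal F(b)=\frac12\int_{\R^2}(A^*-I)(\nabla b,\nabla b)-\frac14\int_{\R^2}\Delta b\,|\nabla b|^2.\]
\end{pro}

\begin{proof}
{\em Moving the surface.} Let $\xi=\varepsilon^2b(x/\varepsilon)$ and $B=\nabla^2b$. Let $\Sigma^\tau$, $0\leq\tau\leq1$, be the normal graph of $\tau\xi$ over $\Sigma_0$. We identify it with $\Sigma_0$ by projection. On the support of $\xi$, its shape operator is $A(o)-\tau B(x/\varepsilon)+O(\varepsilon)$, and its normal speed is $\xi+O(\varepsilon^4)$.

For any surface in $\h^3$ we have $\Delta_\Sigma V=2V-HV_\nu$. So under a normal motion with speed $u$, the derivative of $\int VH$ is $2\int u(V\det A+HV_\nu)$. Integrating in $\tau$ gives
\[\int_{\Sigma^1}VH-\int_{\Sigma_0}VH_0=\varepsilon^4I_1+O(\varepsilon^5),\]
\[I_1=\int_{\R^2}b\left[2\det A-\langle A^*,B\rangle+\tfrac23\det B-2H_0+\Delta b\right].\]

{\em Restoring the boundary metric.} Let $\gamma$ be the metric of $\Sigma_0$. The metric of $\Sigma^1$ is $\gamma+k$, where
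\[k=2\xi A+d\xi\otimes d\xi+O(\varepsilon^4),\qquad|\partial^jk|\leq C\varepsilon^{2-j}.\]
Let $\Omega^1$ be the region enclosed by $\Sigma^1$, and let $g_0$ be the hyperbolic metric. In Fermi coordinates $(x,y)$ about $\Sigma_0$, put $g_1=g_0-\eta(y/\varepsilon)k$, where $\eta$ is a cut-off function equal to $1$ near $0$. Then $g_1$ induces $\gamma$ on $\Sigma^1$. The difference $g_1-g_0$ is supported in a ball $U$ of radius $O(\varepsilon)$, and its $j$-th derivatives are $O(\varepsilon^{2-j})$. So the mean curvature changes by $O(\varepsilon)$, and $\mathcal R=R_{g_1}+6$ is uniformly bounded and supported in $U$.

Consider the functional
\[\mathcal I(g)=\frac12\int_{\Omega^1}V(R_g+6)\,dv_g+\int_{\Sigma^1}VH_g\,dA_g.\]
Since $\nabla^2V=Vg_0$, the interior terms drop out of its first variation at $g_0$ in a direction $\dot g$. What remains is
\[\frac12\int_{\Sigma^1}\langle V(HI-A)+V_\nu I,\dot g|_{T\Sigma^1}\rangle,\]
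with $A$ and $H$ those of $\Sigma^1$. For $\dot g=g_1-g_0$ the quadratic remainder is $O(\varepsilon^2)$ on a volume $O(\varepsilon^3)$, and $O(\varepsilon^3)$ on an area $O(\varepsilon^2)$. Hence
\[\mathcal I(g_1)-\int_{\Sigma^1}VH=\varepsilon^4I_2+O(\varepsilon^5),\]
\[I_2=-\frac12\int_{\R^2}\langle A^*-B^*-I,\,2bA+db\otimes db\rangle.\]

{\em Restoring the scalar curvature.} Solve
\[-8\Delta_{g_1}w+(24+\mathcal R)w=-\mathcal R\ \text{ in }\Omega^1,\qquad w=0\ \text{ on }\Sigma^1.\]
The operator is uniformly coercive because $\|\mathcal R\|_{L^{3/2}}\to0$. Thus $\|w\|_{L^6}\leq C\|\mathcal R\|_{L^{6/5}}=O(\varepsilon^{5/2})$. The surfaces $\Sigma^1$ are uniformly $C^2$, so the $W^{2,4}$ estimate gives $\|w\|_{C^1}\to0$.

The metric $g=(1+w)^4g_1$ induces $\gamma$ on the boundary, and
\[R_g=-6(1+5w)(1+w)^{-5}\geq-6.\]
Its mean curvature $H_g=H_{g_1}+4\partial_\nu w$ has the stated form. By Green's formula,
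\[4\int_{\Sigma^1}V\partial_\nu w=\frac12\int_{\Omega^1}V\mathcal R+4\int_{\Omega^1}w\left(3V-\Delta_{g_1}V+\tfrac18\mathcal RV\right).\]
The last factor is bounded and supported in $U$, so the last integral is $O(\varepsilon^{5/2}\|w\|_{L^6})$. Therefore $\int_{\Sigma^1}VH_g\,dA_g=\mathcal I(g_1)+O(\varepsilon^5)$.

Finally, $V|_{\Sigma_0}=V|_{\Sigma^1}+\xi+O(\varepsilon^3)$ on the support of $\xi$. Using the weight $V|_{\Sigma_0}$ thus adds $\varepsilon^4I_3+O(\varepsilon^5)$, where $I_3=\int b(H_0-\Delta b)$. Now
\[I_1+I_2+I_3=\int_{\R^2}\tfrac23b\det B+\tfrac12B^*(\nabla b,\nabla b)-\tfrac12(A^*-I)(\nabla b,\nabla b).\]
Integration by parts gives $\int B^*(\nabla b,\nabla b)=-2\int b\det B=\frac32\int\Delta b|\nabla b|^2$. So the sum is $-\mathcal F(b)$.
\end{proof}

\begin{lem}\label{cap}
Let $B$ be a constant positive definite matrix with
\[\langle A^*-I,B\rangle<\tfrac23\det B.\]
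Then there is $b\in C_c^\infty(\R^2)$ with $\Delta b\leq\tr B$ and $\mathcal F(b)<0$.
\end{lem}

\begin{proof}
Let $w=1-\frac12B(x,x)$ and $b=-\Phi(w)$. Here $\Phi$ is smooth and convex, vanishes on $(-\infty,0]$, and has $\Phi'=1$ on $[\delta,\infty)$. Then
\[\Delta b=\Phi'\tr B-\Phi''|\nabla w|^2\leq\tr B.\]
As $\delta\to0$ we have $\int db\otimes db\to\int_{w>0}dw\otimes dw=B\int w_+$. After integrating the term containing $\Phi''$ by parts,
\[\int\Delta b\,|\nabla b|^2=\frac23\int(\Phi')^3B^*(\nabla w,\nabla w)\longrightarrow\frac43\det B\int w_+.\]
So $\mathcal F(b)$ tends to $\left(\frac12\langle A^*-I,B\rangle-\frac13\det B\right)\int w_+<0$.
\end{proof}

\subsection{Thin tubes}

\begin{pro}\label{tube}
For small $\kappa>0$ there are scalar-flat balls with $H>0$ and $K>-\kappa^2$ such that, as $\kappa\to0$,
\[\int_\Sigma(H_0-H)\kappa t=O(\kappa),\qquad\int_\Sigma(H_0-H)\kappa x_1\to c_0\neq0.\]
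\end{pro}

\begin{proof}
There is a smooth strictly convex plane curve of length $2\pi$ whose curvature, as a function of arc length $\theta$, satisfies $\int k\cos\theta\,d\theta\neq0$. For instance, round off a right isosceles triangle and measure $\theta$ from the apex. The integral is then close to $\frac\pi2+\frac{3\pi}2\cos((2-\sqrt2)\pi)>0$.

Join this curve to the unit circle through strictly convex curves of length $2\pi$. This yields a smooth family $\bar g_\tau$, $|\tau|\leq1$, of flat metrics on the unit disk, each inducing $d\theta^2$ on the boundary and having boundary curvature $k_\tau>0$. We arrange that $\bar g_\tau$ is the standard metric $\bar g$ near $\tau=\pm1$, and that it stays at the chosen curve for most $\tau$. Then
\[c_0=-\int_{-1}^1\int_0^{2\pi}k_\tau\cos\theta\,d\theta\,d\tau\neq0.\]

In cylindrical coordinates about a geodesic, the hyperbolic metric is
\[g_0=ds^2+\kappa^{-2}\sinh^2(\kappa s)\,d\theta^2+\cosh^2(\kappa s)\,dy^2.\]
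On $\{s\leq1\}$ it equals $\bar g+dy^2+O(\kappa^2)$, together with its derivatives. Let $\Omega_0=\{s\leq\sigma(y)\}$ be the cylinder $s\leq1$, $|y|\leq1/\kappa$, closed off smoothly and symmetrically by two fixed rotationally symmetric caps. We take the caps convex for $\bar g+dy^2$, with positive curvature at the tips.

For $g_0$, the curvature of a meridian is a positive multiple of
\[-\sigma''+\kappa\sinh(\kappa\sigma)\cosh(\kappa\sigma)+2\kappa\tanh(\kappa\sigma)(\sigma')^2>0.\]
The other principal curvature is also positive. So for small $\kappa$ the boundary $\Sigma_0$ is strictly convex, and $K>-\kappa^2$.

Let $g_1=g_0+\bar g_{\kappa y}-\bar g$ on the cylinder and $g_1=g_0$ on the caps. The boundary metric is unchanged. Each $y$-derivative contributes a factor $\kappa$, so $R_{g_1}=O(\kappa^2)$. Solve $8\Delta_{g_1}w=R_{g_1}(1+w)$ with $w=0$ on $\Sigma_0$. The operators are uniformly elliptic with uniformly bounded coefficients, and $\Omega_0$ lies in a slab of fixed width. The maximum principle and local estimates therefore give a solution with $\|w\|_{C^1}=O(\kappa^2)$.

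The metric $(1+w)^4g_1$ is scalar-flat and has $H>0$. Moreover $H_0-H=1-k_{\kappa y}(\theta)+O(\kappa^2)$ on the cylinder, and $H_0-H=O(\kappa^2)$ on the caps. We have $\kappa t=\cosh(\kappa s)\cosh(\kappa y)$ and $\kappa x_1=\sinh(\kappa s)\cos\theta$. The area is $O(1/\kappa)$ and $\int(1-k_\tau)\,d\theta=0$. Both assertions follow.
\end{proof}

\section{Positivity of the mass expression}

\subsection{Round boundaries}

\begin{pro}\label{roundpos}
Let $\Sigma_0$ be a geodesic sphere. Let $\cH>0$ be smooth and satisfy (\ref{star}) and $\cH\geq6-2H_0$. Then $m(V)>0$ for every potential $V$, unless $\cH\equiv H_0$.
\end{pro}

\begin{proof}
Let $\ell$ be the radius, and put $a=H_0-2$ and $a'=H_0+2$. Then $a'/a=e^{2\ell}$ and $\sinh^2\ell=4/aa'$. Choose a stereographic coordinate $z$ in which $V$ is a positive multiple of $(1+e^{2\ell}|z|^2)/\rho$. The metric is $e^{2\varphi}|dz|^2$ with $e^\varphi=2\sinh\ell/\rho$. With $s=H_0-\cH$, the number $m(V)$ is a positive multiple of
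\[m'=\int s\,(1+e^{2\ell}|z|^2)\rho^{-3}.\]
All integrals in this proof are over $\C$, with Lebesgue measure.

Orient $z$ suitably. By conformal covariance, a section $\phi$ of $S_-$ is then represented by a complex function $F$ with $|\phi|^2=e^{-\varphi}|F|^2$ and $|D\phi|^2=e^{-3\varphi}|2\partial_zF|^2$. So (\ref{star}) becomes
\begin{equation}\label{plane}
\int\frac{\rho\,|2\partial_zF|^2}{\cH+2}\geq\frac4{aa'}\int\frac{(\cH-2)|F|^2}\rho.
\end{equation}
This applies to any smooth $F=O(1/|z|)$ for which the left side is finite. Indeed $\phi$ is then bounded and $D\phi\in L^2$, so the singularity at infinity is removable and $\phi\in W^{1,2}$.

Let $\beta=\min(1/2,2/a)$, solve $Pb=s$ in $\cW$, and regard $f=\rho^{\beta/2}\nabla b$ as a complex function. By (\ref{decay}), $f=O(|z|^{-1-\beta})$. The real and imaginary parts of $2\partial_zf$ are the divergence and the curl of $f$, so
\[2\partial_zf=s\rho^{-2}-\beta z\bar f/\rho.\]
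Integrating $\dv(f/\rho)$ and $\partial_z(\bar zf^2)$ over the plane gives
\begin{equation}\label{ids}
(2+\beta)\int\frac{z\cdot f}{\rho^2}=\int\frac s{\rho^3},\qquad\int\frac{s\;z\cdot f}{\rho^2}=\beta\int\frac{|z|^2|f|^2}\rho.
\end{equation}

We test (\ref{plane}) with $F=a'z/(2\rho)-f$, for which
\[2\partial_zF=(\cH+2)\rho^{-2}+\beta z\bar f/\rho.\]
The left and right sides of (\ref{plane}) are, respectively,
\begin{gather*}
\int\frac{a'-s}{\rho^3}+2\beta\frac{z\cdot f}{\rho^2}+\frac{\beta^2|z|^2|f|^2}{(\cH+2)\rho},\\
\int\frac{a'}a(a-s)\frac{|z|^2}{\rho^3}-\frac4a(a-s)\frac{z\cdot f}{\rho^2}+\frac4{aa'}\frac{(\cH-2)|f|^2}\rho.
\end{gather*}
Using (\ref{ids}) and $\int(1-|z|^2)\rho^{-3}=0$, we obtain
\[\frac{aa'}4m'\geq\int\frac{|f|^2}\rho\left[\cH-2+a'\beta\left(1-\frac{a\beta}{4(\cH+2)}\right)|z|^2\right].\]
Since $a'\beta\geq2$, $a\beta\leq2$ and $\cH>0$, it follows that
\begin{equation}\label{almost}
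\frac{aa'}4m'\geq\int\frac{|f|^2}\rho\left[\cH-2+\frac32|z|^2\right].
\end{equation}

Let $d=\min(a,1)$ and $h=a+2d$. The hypotheses give $h-s=\cH-2+2d\geq0$. Proposition \ref{cubic} says that $\int s|f|^2/\rho\leq\frac h3\int|f|^2$. As $h\geq3d$,
\[\int\frac{(\cH-2+2d)|f|^2}\rho\geq\frac{3d}h\int\frac{(h-s)|f|^2}\rho\geq d\int\frac{(2-|z|^2)|f|^2}\rho.\]
Hence $\int(\cH-2)|f|^2/\rho\geq-\int|z|^2|f|^2/\rho$. The right side of (\ref{almost}) is therefore at least $\frac12\int|z|^2|f|^2/\rho$. This is positive unless $f=0$, that is, unless $s=0$.
\end{proof}

\subsection{Boundaries with large principal curvatures}
We now use Bartnik's quasi-spherical metrics \cite{bt}, as in \cite{wy,st2}, but only over a finite distance.

\begin{pro}\label{flow}
Assume (R) or (S), and suppose $\lambda_2\geq4$. Then $m(V)\geq0$ for every potential $V$.
\end{pro}

\begin{proof}
Let $\Sigma_r$ be the outer parallel surface at distance $r$ from $\Sigma_0$. Denote its metric by $g_r$, and keep the notation $\lambda_i$ and $H_0$ for its curvatures. By \cite[Theorem 2.1]{wy}, the problem
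\[H_0\,\partial_ru=u^2\Delta_ru+(u-u^3)(\lambda_1\lambda_2+2),\qquad u|_{r=0}=H_0/\cH,\]
has a positive solution for all $r\geq0$. The metric $u^2dr^2+g_r$ has $R=-6$, and $\Sigma_r$ has mean curvature $\cH_r=H_0/u$ in it. The monotonicity formula of \cite[\S3]{st2} is
\begin{equation}\label{mono}
\frac d{dr}\int_{\Sigma_r}(H_0-\cH_r)V=-\int_{\Sigma_r}\frac{(u-1)^2}u\left(\lambda_1\lambda_2V+H_0\,\partial_rV\right).
\end{equation}
Since $|\partial_rV|\leq V$, the right side is non-positive as long as $\lambda_2\geq2$.

Define $r_0$ and $\bar r$ by $\coth r_0=4$ and $\coth(r_0+\bar r)=2$. Then $\coth\bar r=7/2$. Along each normal geodesic, $\lambda_i=\coth(r+r_i)$ with $0<r_i\leq r_0$. So $\lambda_2\geq\coth(r+r_0)\geq2$ for $r\leq\bar r$, and $\lambda_1\leq7/2$ at $r=\bar r$.

At a positive spatial maximum of $v=1-u^{-2}$ we have
\[\partial_rv\leq-\frac{2(\lambda_1\lambda_2+2)}{H_0}\,v\leq-\coth(r+r_0)\,v.\]
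Since $v<1$ initially, the maximum principle gives
\[v\leq\frac{\sinh r_0}{\sinh(r_0+\bar r)}=\frac1{\sqrt5}\qquad\text{at }r=\bar r.\]
Thus $u^{-1}>0.7$ on $\Sigma_{\bar r}$, and there
\[\cH_{\bar r}-(\lambda_1-\lambda_2)\geq1.7\lambda_2-0.3\lambda_1>2.\]
By Proposition \ref{bdry}, inequality (\ref{star}) holds on $\Sigma_{\bar r}$. Proposition \ref{lower} then shows that $\int_{\Sigma_{\bar r}}(H_0-\cH_{\bar r})V\geq0$. By (\ref{mono}), $m(V)\geq0$.
\end{proof}

\subsection{Proofs of Theorems \ref{false}, \ref{round} and \ref{general}}

\noindent{\em Proof of Theorem \ref{false}.}
For (a), let $o$ be the given point. It is enough to find $b$ with $\mathcal F(b)<0$ and $\sup\Delta b<H_0(o)-H_*$. Proposition \ref{bump} then gives a ball with $H>H_*$ and $m(V)<0$, so ${\bf m}$ is not future-directed non-space-like. The time component of ${\bf m}$ is non-negative by Theorem \ref{shitam}. Hence ${\bf m}$ is space-like.

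In a principal frame at $o$ we have $A^*-I=\operatorname{diag}(\lambda_2-1,\lambda_1-1)$. If $\lambda_2<1$, choose $b$ with $\int(A^*-I)(\nabla b,\nabla b)<0$ by stretching a bump function in the second direction. Then multiply $b$ by a small constant. This makes $\mathcal F(b)$ negative and $|\Delta b|$ as small as we please.

If $\lambda_2\geq1$, apply Lemma \ref{cap} with $B=\operatorname{diag}(b_1,b_2)$. Its hypothesis reads
\begin{equation}\label{last}
\frac{\lambda_1-1}{b_1}+\frac{\lambda_2-1}{b_2}<\frac23.
\end{equation}
Over positive $b_1,b_2$ with $b_1+b_2=h$, the infimum of the left side is
\[\frac{(\sqrt{\lambda_1-1}+\sqrt{\lambda_2-1})^2}h.\]
So (\ref{crit}) provides such a $B$ with $\tr B<H_0(o)-H_*$.

Suppose $K(o)<5/4$ and $\lambda_2\geq1$. Then $\lambda_1\lambda_2<9/4$, and so $1/\lambda_1+1/\lambda_2>4/3$. Thus (\ref{last}) holds with $b_i=\lambda_i$, which implies (\ref{crit}) with $H_*=0$.

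Part (b) follows from Proposition \ref{tube}: take $\kappa$ small in terms of $\alpha$, and then rescale.
\hfill$\Box$

\medskip
\noindent{\em Proof of Theorem \ref{round}.}
The positive statement follows from Propositions \ref{bdry} and \ref{roundpos}. On a geodesic sphere $\lambda_1=\lambda_2=H_0/2>1$, and (\ref{crit}) becomes $H_*<6-2H_0$. So Theorem \ref{false}(a) shows that the constant is sharp. Finally, $6-2H_0\leq0$ if and only if $K\geq5/4$.
\hfill$\Box$

\medskip
\noindent{\em Proof of Theorem \ref{general}.}
Case (a) follows from Propositions \ref{bdry} and \ref{lower}. Case (b) is Proposition \ref{flow}.
\hfill$\Box$

\end{document}
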